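\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb C}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\htop}{h_{\operatorname{top}}}

\begin{document}

\title[Infinite entropy of transcendental H\'enon maps]
{Infinite entropy of transcendental H\'enon maps: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arosio, Benini, Forn{\ae}ss and Peters proved that all transcendental
H\'enon maps have infinite topological entropy, using the Ahlfors Five
Islands Theorem and the entropy formula for H\'enon-like maps. We give a
short proof that needs neither. Its tools are Zalcman's Lemma, Picard's
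Little Theorem and the maximum principle in one variable.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be an entire function that is not a polynomial, and let $\delta$ be a
non-zero complex number. The automorphism of $\C^2$ given by
$$
F(z,w)=(f(z)-\delta w,\,z)
$$
is called a \emph{transcendental H\'enon map}. The purpose of this note is to
give a short proof of the main theorem of \cite{ABFP}.

\begin{thm}[Arosio--Benini--Forn{\ae}ss--Peters]\label{thm:main}
For every transcendental H\'enon map $F$ one has $\htop(F)=\infty$.
\end{thm}

As in \cite{ABFP}, this means that $F$ has forward invariant compact sets of
arbitrarily large entropy. By the Variational Principle, $F$ then also has
compactly supported invariant measures of arbitrarily large entropy. The
further results of \cite{ABFP}, on periodic cycles and on growth rates of the
entropy, are not treated here.

\medskip

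For a polynomial $f$ of degree $d\geq 2$ the entropy of $F$ is $\log d$, by
Smillie \cite{Smillie}. Dujardin \cite{Dujardin} extended this formula to
H\'enon-like maps, relying on Yomdin's theorem \cite{Yomdin} for the lower
bound, and deduced that some transcendental H\'enon maps have infinite entropy.
The one-variable counterpart of Theorem~\ref{thm:main} is due to Wendt
\cite{Wendt} and, independently, to Benini, Forn{\ae}ss and Peters \cite{BFP}.

The proof in \cite{ABFP} is modeled on Wendt's and consists of two separate
arguments. If the functions $f(nz)/n$ form a quasi-normal family, it applies
Dujardin's formula. If they do not, it obtains univalent inverse branches from
the Ahlfors Five Islands Theorem and iterates holomorphic graphs. Kaur's recent
work on shift-like maps \cite{Kaur} uses the same scheme.

\subsection{Outline of the proof}

We have $F^m(z_1,z_0)=(z_{m+1},z_m)$ for all $m\geq0$ exactly when
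\begin{equation}\label{eq:rec}
f(z_m)=z_{m+1}+\delta z_{m-1}\qquad\text{for all } m\geq 1.
\end{equation}
We look for solutions in which each $z_m/b$ is close to $0$ or to $1$, for a
suitable large $b\in\C$.

The functions $f(bz)/b$ may have very few points of non-normality, which is the
reason for the dichotomy in \cite{Wendt,ABFP}. Our first observation is that
there are always many such points at a smaller scale, namely at the radius where
the maximum modulus of $f$ reaches $|b|$. Zalcman's Lemma thus yields as many
entire limit functions of $f/b$ as we like at places where $z/b\approx0$, and
one more at a place where $z/b\approx 1$.

Our second observation is that this single extra place is enough. By Picard's
Theorem, the limit functions take the values that \eqref{eq:rec} requires along
one of the periodic patterns $\overline{0}$, $\overline{001}$,
$\overline{0011}$. The maximum principle then produces true orbits. This last
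step is insensitive to multiplicities, so no univalent branches are needed.

\medskip

Several ideas are borrowed. Coding orbits by points of non-normality of
rescalings of $f$ is due to Wendt \cite{Wendt}. Our admissible sequences and the
final count of separated orbits are adapted from \cite{ABFP}, and the comparison
of a small and a large value of $f$ on one circle appears in \cite{BFP}.
Zalcman's Lemma was used in place of Ahlfors' theory, to find repelling cycles,
by Schwick \cite{Schwick}, Bargmann \cite{Bargmann}, and Berteloot and Duval
\cite{BD}; see also \cite{Bergweiler}. Treating \eqref{eq:rec} as a perturbation
of uncoupled equations is in the spirit of the anti-integrable limit of Aubry
and Abramovici \cite{AA}.

Section~\ref{section:prelim} contains the definition of entropy and the two
classical theorems that we quote. Section~\ref{section:proof} contains the
proof.

\section{Preliminaries}\label{section:prelim}

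\subsection{Entropy}

We use the same definition as \cite{ABFP}, which goes back to \cite{CR}.

\begin{defn}
Let $L\subset\C^2$ be compact with $F(L)\subset L$. A subset of $L$ is
\emph{$(N,\sigma)$-separated} if any two distinct points $P,Q$ in it satisfy
$\|F^m(P)-F^m(Q)\|>\sigma$ for some $0\leq m<N$. Writing $S(N,\sigma)$ for the
largest size of such a subset, we put
$$
\htop(L,F):=\sup_{\sigma>0}\,\limsup_{N\to\infty}\frac1N\log S(N,\sigma).
$$
The \emph{topological entropy} $\htop(F)$ is the supremum of $\htop(L,F)$ over
all such $L$.
\end{defn}

\subsection{Zalcman's Lemma and Picard's Theorem}

Convergence of functions will always be locally uniform. A sequence of
holomorphic functions on a domain is \emph{normal} if each of its subsequences
has a further subsequence converging to a holomorphic function or to $\infty$.

\begin{lemma}[Zalcman \cite{Zalcman}]
Let $(\phi_n)$ be a sequence of holomorphic functions on a domain
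$\Omega\subset\C$ that is not normal. Then, after passing to a subsequence,
there are points $p_n\to p\in\Omega$ and positive numbers $r_n\to0$ such that
$\phi_n(p_n+r_n\zeta)$ converges on $\C$ to a non-constant entire function.
\end{lemma}

\begin{thm}[Picard]
A non-constant entire function omits at most one complex value.
\end{thm}

\section{Proof of Theorem~\ref{thm:main}}\label{section:proof}

Fix an integer $k\geq1$. We will find a forward invariant compact set with
entropy at least $\frac12\log k$. Our set of symbols is
$I:=\{*,1,\dots,2k\}$, and we put
$$
x_*:=1,\qquad x_1=\dots=x_{2k}:=0.
$$

\subsection{Rescaling at two scales}

\begin{prop}\label{prop:rescaling}
There exist a sequence $(b_n)$ in $\C\setminus\{0\}$ and, for each $i\in I$, a
sequence $(A_{i,n})$ of complex affine automorphisms of $\C$ and a non-constant
entire function $g_i$, such that
\begin{enumerate}
\item $A_{i,n}/b_n\to x_i$ and $(f\circ A_{i,n})/b_n\to g_i$ on $\C$ as
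$n\to\infty$;
\item if $B\subset\C$ is compact, then for large $n$ the sets $A_{i,n}(B)$,
$i\in I$, are pairwise disjoint.
\end{enumerate}
\end{prop}

\begin{proof}
We pass to subsequences without changing notation. Let
$M(r):=\max_{|z|=r}|f(z)|$. Since $f$ is transcendental, the Cauchy estimates
give
\begin{equation}\label{eq:growth}
\lim_{r\to\infty} r^j/M(r)=0\qquad\text{for every } j\geq0.
\end{equation}

\emph{The large scale.} As $f$ has an essential singularity at infinity, there
are non-zero points $w_n\to\infty$ with $f(w_n)$ bounded. The functions
$f(w_nz)/w_n$ tend to $0$ at $z=1$, while by \eqref{eq:growth} their maximum
modulus on the unit circle tends to $\infty$. So they are not normal on
$\C\setminus\{0\}$. Zalcman's Lemma gives $p_n\to p\neq0$, $r_n\to0$ and a
non-constant entire limit $g$. Then (1) holds for $i=*$ with
$$
b_n:=p\,w_n,\qquad A_{*,n}(\zeta):=w_n(p_n+r_n\zeta),\qquad g_*:=g/p.
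$$

\emph{The small scale.} Since $b_n\to\infty$, for large $n$ we can choose
$t_n>0$ with $M(t_n)=|b_n|$. Then $t_n\to\infty$, and $t_n/b_n\to0$ by
\eqref{eq:growth}. The functions
$$
\phi_n(z):=f(t_nz)/b_n
$$
have maximum modulus $1$ on the unit circle, so their Taylor coefficients at $0$
are bounded by $1$. By \eqref{eq:growth} each coefficient tends to $0$ as
$n\to\infty$. Hence $\phi_n\to0$ on the open unit disk.

We claim that no subsequence of $(\phi_n)$ is normal on the complement of a
finite set $E$. Indeed, any limit function on the domain $\C\setminus E$ would
vanish identically, by the identity theorem. But on a circle $|z|=R>1$ that
avoids $E$, every $\phi_n$ has maximum modulus at least $1$.

We may therefore apply Zalcman's Lemma for $i=1,\dots,2k$ in turn, each time to
the current subsequence on the domain $\C\setminus\{q_1,\dots,q_{i-1}\}$. We
obtain $q_{i,n}\to q_i$ and $\rho_{i,n}\to0$, with $q_1,\dots,q_{2k}$ distinct,
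such that $\phi_n(q_{i,n}+\rho_{i,n}\zeta)$ converges to a non-constant entire
function $g_i$. Since $t_n/b_n\to0$, property (1) holds for these $i$ with
$$
A_{i,n}(\zeta):=t_n(q_{i,n}+\rho_{i,n}\zeta).
$$
Property (2) follows because $A_{i,n}/t_n\to q_i$ for $i\neq *$, while
$A_{*,n}/t_n\to\infty$.
\end{proof}

\subsection{Admissible sequences}

Dividing \eqref{eq:rec} by $b_n$ and letting $n\to\infty$ suggests the following
condition.

\begin{defn}
A sequence $(i_m)_{m\geq0}$ in $I$ is \emph{admissible} if, for every $m\geq1$,
the function $g_{i_m}$ takes the value
$$
c_m:=x_{i_{m+1}}+\delta x_{i_{m-1}}.
$$
\end{defn}

\begin{lemma}\label{lem:count}
For every $N\geq1$, the admissible sequences have at least $k^{N/2}$ different
initial words $(i_0,\dots,i_{N-1})$.
\end{lemma}

\begin{proof}
If at least $k$ of the functions $g_1,\dots,g_{2k}$ have a zero, then every
sequence of their indices is admissible, since all its $c_m$ equal $0$.

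Otherwise at least $k$ of them have no zero. Let the letter $s$ stand for any of
their indices, chosen freely at each occurrence. Since $\delta\neq0$, Picard's
Theorem shows that a function $g_i$ without zeros takes both values $1$ and
$\delta$. Hence repeating the appropriate block below gives admissible
sequences:
$$
\begin{array}{l|c|c}
 & \text{block of symbols } i_m & \text{values } c_m\\ \hline
g_* \text{ has a zero} & (s,s,*) & (\delta,1,0)\\
g_* \text{ has no zero} & (s,s,*,*) & (\delta,1,1,\delta)
\end{array}
$$
At least half of the first $N$ positions carry the letter $s$, and each of these
allows at least $k$ choices.
\end{proof}

\subsection{From sequences to orbits}

\begin{lemma}\label{lem:orbit}
Let $\eta>0$, and let $D_0,D_1,\dots$ be closed disks with centers
$a_0,a_1,\dots$. Suppose that
\begin{equation}\label{eq:disks}
|f(a_m)-u-\delta v|<\eta<|f(z)-u-\delta v|
\end{equation}
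whenever $m\geq1$, $z\in\partial D_m$, $u\in D_{m+1}$ and $v\in D_{m-1}$. Then
\eqref{eq:rec} has a solution with $z_m\in D_m$ for all $m\geq0$.
\end{lemma}

\begin{proof}
Define entire functions by $P_0(z):=a_0$, $P_1(z):=z$ and
$P_{m+1}:=f\circ P_m-\delta P_{m-1}$. The sets
$$
K_m:=\{z\in\C : P_j(z)\in D_j \text{ for } 1\leq j\leq m\},\qquad m\geq1,
$$
are compact and nested, and any point $z$ of their intersection gives a solution
$z_m=P_m(z)$. So it suffices to show that they are non-empty. We prove by
induction that $P_m(K_m)=D_m$, which is clear for $m=1$.

Assume this for $m$, let $u\in D_{m+1}$, and put
$$
h:=P_{m+1}-u=f\circ P_m-u-\delta P_{m-1}.
$$
By the induction hypothesis $P_m=a_m$ at some point of $K_m$, and there
$|h|<\eta$ by \eqref{eq:disks}. If $z\in\partial K_m$, then
$P_j(z)\in\partial D_j$ for some $1\leq j\leq m$. The case $j<m$ is excluded by
\eqref{eq:disks}, because $f(P_j(z))-P_{j+1}(z)-\delta P_{j-1}(z)=0$. So $j=m$,
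and \eqref{eq:disks} gives $|h(z)|>\eta$.

Thus $h$ has a zero in $K_m$, since otherwise $1/h$ would violate the maximum
principle. This zero lies in $K_{m+1}$, and $P_{m+1}$ maps it to $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each $i\in I$ and each value $c\in\{0,1,\delta,1+\delta\}$ taken by $g_i$,
choose a closed disk $B_{i,c}$ such that $g_i=c$ at its center and $g_i\neq c$
on its boundary. There are finitely many of these disks. Let $B$ be their union,
and choose $\epsilon>0$ such that $|g_i-c|>2\epsilon$ on $\partial B_{i,c}$ for
each of them.

By Proposition~\ref{prop:rescaling} we can fix $n$ so large that the compact
sets $X_i:=A_{i,n}(B)$ are pairwise disjoint, and
\begin{equation}\label{eq:approx}
\left|\frac{f(A_{i,n}(\zeta))-u-\delta v}{b_n}
-\bigl(g_i(\zeta)-x_j-\delta x_\ell\bigr)\right|<\epsilon
\end{equation}
for all $i,j,\ell\in I$, $\zeta\in B$, $u\in X_j$ and $v\in X_\ell$. Put
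$$
X:=\bigcup_{i\in I}X_i,\qquad L:=\bigcap_{m\geq0}F^{-m}(X\times X).
$$
Then $L$ is compact and $F(L)\subset L$.

Given an admissible sequence $(i_m)$, let $D_0$ be any closed disk in $X_{i_0}$,
and let
$$
D_m:=A_{i_m,n}(B_{i_m,c_m})\subset X_{i_m}\qquad\text{for } m\geq1.
$$
By \eqref{eq:approx} with $(i,j,\ell)=(i_m,i_{m+1},i_{m-1})$, these disks
satisfy \eqref{eq:disks} with $\eta=\epsilon|b_n|$. Lemma~\ref{lem:orbit}
provides a point $(z_1,z_0)\in L$ whose $m$-th iterate has second coordinate
$z_m\in X_{i_m}$, for all $m\geq0$.

Let $\sigma>0$ be smaller than the distance between any two of the sets $X_i$.
Admissible sequences with different initial words of length $N$ give
$(N,\sigma)$-separated points of $L$, so $S(N,\sigma)\geq k^{N/2}$ by
Lemma~\ref{lem:count}. Therefore
$$
\htop(F)\geq\htop(L,F)\geq\tfrac12\log k.
$$
As $k$ was arbitrary, $\htop(F)=\infty$.
\end{proof}

\end{document}
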